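\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\htheta}{\hat{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\tilde{c}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Zsf}{Z^{\rm sf}}
\newcommand{\usf}{u^{\rm sf}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A direct proof of the symmetric Bogdanov-Takens unfolding for fronts in a three-component reaction-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
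\maketitle

\begin{abstract}
Chirilus-Bruckner, van Heijster, Ikeda and Rademacher proved that the two coupling constants of a singularly perturbed three-component reaction-diffusion system unfold a symmetric Bogdanov-Takens bifurcation of fronts. We give a short, self-contained proof of this theorem. The stationary front, its critical spectrum and its Jordan chain of length three are obtained from the spectral gap of the Allen-Cahn operator. The coefficients of the reduced equation are then read off from one identity, found by multiplying the Allen-Cahn equation by $U_x$ and integrating. No geometric singular perturbation theory, Evans function construction or matched expansion of eigenfunctions is needed.

\medskip\noindent
\textbf{Keywords} Three-component reaction-diffusion system $\cdot$ Front solution $\cdot$ Schur complement $\cdot$ Center manifold reduction $\cdot$ Bogdanov-Takens bifurcation
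\end{abstract}

\section{Introduction}

A front in a scalar bistable equation settles to a speed that is fixed by the depths of the two potential wells. If it is coupled to slowly relaxing fields, it responds to its own past and its speed becomes a dynamic variable. It may then drift or oscillate even when the wells are equally deep. A model in which this can be proved is
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
U_t&=\eps^2U_{xx}+U-U^3-\eps(\alpha V+\beta W),\\
\eps^{-2}\htau\,V_t&=V_{xx}+U-V,\\
\eps^{-2}\htheta\,W_t&=D^2W_{xx}+U-W,
\end{aligned}\right.
\end{equation}
where $x\in\R$ and $0<\eps\ll1$. We fix $\htau,\htheta,D>0$ and vary $\mu=(\alpha,\beta)$.

Chirilus-Bruckner, Doelman, van Heijster and Rademacher \cite{CDHR15} constructed the uniformly traveling fronts of \eqref{eq:system} and their Evans function. They found that the zero eigenvalue of the stationary front is triple when, to leading order in $\eps$, both
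\begin{equation}\label{eq:kappas}
\kappa_1^0:=\alpha\htau+\frac{\beta\htheta}{D}-\sigma
\quad\text{and}\quad
\kappa_2^0:=\alpha\htau^2+\frac{\beta\htheta^2}{D},
\qquad\text{where }\sigma:=\frac{2\sqrt2}{3},
\end{equation}
vanish. This is possible only if $\htau\neq\htheta$, which we assume throughout. It then occurs exactly at
\[
\mu_0=\frac{\sigma}{\htheta-\htau}\Big(\frac{\htheta}{\htau},\,-\frac{D\htau}{\htheta}\Big).
\]
Chirilus-Bruckner, van Heijster, Ikeda and Rademacher \cite{CHIR19} showed that near this point the front speed $\eps^2c$ obeys, in the slow time $\eps^2t$, an equation
\[
c''=g_1(\mu)c+g_2(\mu)c'+g_3c^3+g_4c^2c'+\dots
\]
with odd right-hand side. Their main theorem says that $\alpha,\beta$ unfold a symmetric Bogdanov-Takens point of this equation, provided that
\begin{equation}\label{eq:nondeg}
D^2\htau\neq\htheta,\qquad D^2\htau\,(3\htau-7\htheta)\neq\htheta\,(3\htheta-7\htau).
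\end{equation}
Their proof builds on the existence and stability theory of \cite{CDHR15}. It obtains the Jordan chain from the Singular Limit Eigenvalue Problem (SLEP) method \cite{NF87} and matched expansions of eigenfunctions. It finds the $g_j$ by applying the Weierstrass preparation theorem to the Evans function of the traveling fronts. The extension to more components in \cite{CHR24} also proceeds through traveling fronts, the Evans function and the SLEP method.

Here we prove the same theorem, including the Jordan chain, the attracting center manifold and the values of the coefficients, without using any result of \cite{CDHR15,CHIR19,CHR24}. There are two simplifications.

First, eliminating $V$ and $W$ turns the eigenvalue problem into a scalar symmetric one, for which translation invariance provides an exact null vector at $\lambda=0$. We take the Schur complement with respect to that vector. This gives the singular part of the resolvent explicitly, and hence both the spectrum and the Jordan structure. The step is a Lyapunov-Schmidt reduction, as is the SLEP method, but it does not require the small eigenvalue of the perturbed Allen-Cahn operator. The symmetry it uses is that of skew-gradient systems \cite{Y02}.

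Second, we integrate the first equation of \eqref{eq:system} against $U_x$ on the center manifold. The nonlinearity drops out, and the linear equations for $V$ and $W$ are solved by a geometric series. Four coefficients of the resulting scalar identity give $g_3,g_4,\nabla g_1$ and $\nabla g_2$. Expanding a slow field in time derivatives of the interface position is a well-known formal method \cite{HMRZ97,OKM97,NNT18}, and so is comparing coefficients in an invariance equation \cite{CS83}. Our contribution is a short induction that justifies the passage $\eps\to0$ in this computation. The use of speed and acceleration as coordinates is taken from \cite{CHIR19}.

In \S\ref{s:spectrum} we construct the stationary front and determine its critical spectrum. In \S\ref{s:cm} we reduce to the center manifold and prove the main result, Theorem~\ref{thm:main}. We close with a comment on higher order coefficients.

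\section{Existence and spectrum of the stationary front}\label{s:spectrum}

Write $(V_1,V_2)=(V,W)$, $(\alpha_1,\alpha_2)=(\alpha,\beta)$, $(\tau_1,\tau_2)=(\htau,\htheta)$ and $(d_1,d_2)=(1,D)$. We pass to the slow time $T=\eps^2t$ and divide all three components by $\sqrt{1-\eps(\alpha+\beta)}$. This moves the background states to $\pm(1,1,1)$ and gives
\begin{equation}\label{eq:scaled}
\begin{aligned}
\eps^2\partial_TU&=\eps^2U_{xx}+U-U^3-\eps\sum\nolimits_j\alpha_j(V_j-U^3),\\
\tau_j\partial_TV_j&=d_j^2\partial_x^2V_j+U-V_j,\qquad j=1,2.
\end{aligned}
\end{equation}
We abbreviate this as $\partial_TZ=F(Z;\mu)$ with $Z=(U,V_1,V_2)$. In this section $\mu$ may be complex, with $|\mu-\mu_0|<2$, and all estimates are uniform in $\mu$ and in small $\eps$. We use the bilinear pairing $\ip fg=\int_\R fg\,dx$, the $L^2$-norm $\|\cdot\|$, and the norm
\begin{equation}\label{eq:sobolev}
\|u\|_\eps:=\|u\|+\eps\|u_x\|,\qquad\text{for which}\quad \|u\|_\infty\le\eps^{-1/2}\|u\|_\eps .
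\end{equation}

Let $h(x)=\tanh(x/(\sqrt2\eps))$, so that $\eps^2h_{xx}+h-h^3=0$ and $\eps\|h_x\|^2=\sigma$. The function $h_x$ is positive and even with integral $2$. Its Fourier transform is bounded by $2$ and tends to $2$ pointwise as $\eps\to0$. Put
\[
A=-\eps^2\partial_x^2+3h^2-1,\qquad X=\{u\in L^2:\ip u{h_x}=0\},
\]
and let $Q$ be the orthogonal projection onto $X$. The self-adjoint operator $A$ has essential spectrum $[2,\infty)$ and the positive null vector $h_x$, so zero is its lowest eigenvalue and is simple. By scaling, its spectrum does not depend on $\eps$. Hence $A|_X$ has a positive lower bound independent of $\eps$. Since also $\eps^2\|u_x\|^2\le\ip{Au}{\bar u}+\|u\|^2$, we have
\begin{equation}\label{eq:gap}
\|u\|_\eps\le C\|Au\|\qquad\text{for }u\in X\cap H^2 .
\end{equation}

Finally, let $\delta=1/(2\max_j\tau_j)$ and $\Omega=\{\lambda\in\mathbb C:\operatorname{Re}\lambda>-\delta\}$. For $\lambda\in\Omega$ set
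\[
K_j(\lambda)=(1+\tau_j\lambda-d_j^2\partial_x^2)^{-1},\qquad K_j=K_j(0).
\]
These are convolution operators with even integrable kernels. Their symbols are bounded in modulus by $(\frac12+d_j^2\xi^2)^{-1}$ and by $C/(1+|\lambda|)$. In particular $K_jh_x$ is bounded in $H^1$, so that $K_jh-h^3=d_j^2\partial_xK_jh_x+h(1-h^2)$ is bounded in $L^2$.

\begin{lemma}[The stationary front]\label{lem:front}
For small $\eps$, system \eqref{eq:scaled} has an odd stationary solution $\Zsf=(U^{\rm sf},K_1U^{\rm sf},K_2U^{\rm sf})$ with $U^{\rm sf}=h+\usf$ and $\|\usf\|_\eps=O(\eps)$. The function $\usf$ is holomorphic in $\mu$ with values in every $H^k$, and it is real for real $\mu$. It is unique among odd $H^1$-functions whose supremum norm is below a fixed small constant.
\end{lemma}

\begin{proof}
For $U=h+u$ and $V_j=K_jU$ the stationary problem is
\[
Au=\calN(u):=-3hu^2-u^3-\eps\sum\nolimits_j\alpha_j\big(K_j(h+u)-(h+u)^3\big).
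\]
Odd $L^2$-functions lie in $X$, and $A$ and $\calN$ preserve oddness. We have $\|\calN(0)\|=O(\eps)$. On the set $\|u\|_\infty\le\eta\le1$ the map $\calN$ has Lipschitz constant $O(\eps+\eta)$ in $L^2$. By \eqref{eq:gap} this gives uniqueness. By \eqref{eq:sobolev} and \eqref{eq:gap} it also shows that $A^{-1}\calN$ is a contraction of the ball $\|u\|_\eps\le C'\eps$ of odd functions, for a suitable $C'$. The iterates of $0$ are real polynomials in $\mu$ and converge uniformly. Higher regularity follows from the equation.
\end{proof}

Let $\calL=\partial_ZF(\Zsf;\mu)$ act on $(L^2)^3$ with domain $(H^2)^3$. Its kernel contains $\Phi=\partial_x\Zsf$. The first component $\varphi=h_x+\usf_x$ of $\Phi$ satisfies $\|\varphi-h_x\|=O(1)$, and so
\begin{equation}\label{eq:phi}
\eps\ip\varphi\varphi\to\sigma,\qquad\eps\ip\varphi{h_x}\to\sigma,\qquad\|Q\varphi\|=O(1).
\end{equation}

\begin{proposition}[The organizing center]\label{prop:jordan}
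For small $\eps$ there is exactly one real $\mu_\eps$ with $|\mu_\eps-\mu_0|\le1$ at which the zero eigenvalue of $\calL$ has algebraic multiplicity at least three, and $\mu_\eps\to\mu_0$ as $\eps\to0$. At $\mu=\mu_\eps$ the spectrum of $\calL$ in $\Omega$ is $\{0\}$, and the corresponding spectral subspace is spanned by one Jordan chain of length three.
\end{proposition}

\subsection{A scalar Schur complement (Proof of Proposition~\ref{prop:jordan})}

\emph{Step 1: The resolvent.} For $\lambda\in\Omega$, the equation $(\lambda-\calL)(u,v_1,v_2)=(f_0,f_1,f_2)$ is equivalent to
\begin{equation}\label{eq:elim}
v_j=K_j(\lambda)(u+\tau_jf_j),\qquad
S(\lambda)u=\eps^2f_0-\eps\sum\nolimits_j\alpha_j\tau_jK_j(\lambda)f_j,
\end{equation}
where
\[
S(\lambda)=\eps^2\lambda+A+r+\eps\sum\nolimits_j\alpha_jK_j(\lambda),\qquad
r=3\big(1-\eps(\alpha+\beta)\big)(U^{\rm sf})^2-3h^2 .
\]
The operator $S(\lambda)$ is symmetric for $\ip\cdot\cdot$, and $S(0)\varphi=0$. The resolvent identity for $K_j(\lambda)$ therefore gives
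\begin{equation}\label{eq:b}
S(\lambda)\varphi=\eps\lambda\,b,\qquad b:=\eps\varphi-\sum\nolimits_j\alpha_j\tau_jK_j(\lambda)K_j\varphi .
\end{equation}
Since $\|r\|_\infty=O(\sqrt\eps)$, the operator $QS(\lambda)|_X$ differs from $\eps^2\lambda+A|_X$ by $O(\sqrt\eps)$ in norm. By the spectral gap and a Neumann series it is invertible, with
\begin{equation}\label{eq:R}
R:=(QS(\lambda)|_X)^{-1}Q,\qquad\|R\|\le\frac{C}{1+\eps^2|\lambda|}.
\end{equation}
Define
\[
\psi=\varphi-\eps\lambda Rb,\qquad E_\eps(\lambda;\mu)=\ip\psi b .
\]
All these objects are holomorphic in $(\lambda,\mu)$, and real for real arguments. By \eqref{eq:b} we have $QS\psi=0$, so $S\psi$ pairs to zero with $X$. Hence
\[
\ip{S\psi}\psi=\ip{S\psi}\varphi=\ip\psi{S\varphi}=\eps\lambda E_\eps .
\]
Also $\ip\psi{h_x}=\ip\varphi{h_x}\ne0$. Thus every $u\in H^2$ is uniquely of the form $s\psi+w$ with $s\in\mathbb C$ and $w\in X\cap H^2$, and $Su=f$ holds if and only if $Q(Su-f)=0$ and $\ip{Su-f}\psi=0$. These two conditions read $w=Rf$ and $\eps\lambda E_\eps s=\ip f\psi$. So $S(\lambda)$ has a one-dimensional kernel at the zeros of $\lambda E_\eps$, and elsewhere
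\begin{equation}\label{eq:inverse}
S(\lambda)^{-1}=R+\frac{\ip{\,\cdot\,}\psi\,\psi}{\eps\lambda E_\eps(\lambda;\mu)} .
\end{equation}

By \eqref{eq:elim} and \eqref{eq:inverse}, the spectrum of $\calL$ in $\Omega$ is the zero set of $\lambda E_\eps$. At a zero $\lambda_*$ of order $n$, the kernel of $\calL-\lambda_*$ is one-dimensional and the resolvent of $\calL$ has a pole of order exactly $n$. The order of the pole is the nilpotency index of $\calL-\lambda_*$ on the spectral subspace \cite[\S III.6.5]{Kato}. Hence \emph{this subspace is spanned by one Jordan chain of length $n$.}

\medskip\noindent
\emph{Step 2: The limit of $E_\eps$.} We have $E_\eps=\ip\varphi b-\eps\lambda\ip{Rb}{Qb}$. The bounds on the symbols give $K_j(\lambda)\varphi=K_j(\lambda)h_x+O(\eps)=O(1)$ in $L^2$. With \eqref{eq:phi} they also give $\|Qb\|\le C(\eps+(1+|\lambda|)^{-1})$. So by \eqref{eq:R},
\[
|\eps\lambda\ip{Rb}{Qb}|\le C\eps\Big(\frac{\eps^2|\lambda|}{1+\eps^2|\lambda|}+\frac{|\lambda|}{(1+|\lambda|)^2}\Big)=O(\eps).
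\]
Put $p_j=\sqrt{1+\tau_j\lambda}$ with $\operatorname{Re}p_j>0$. Plancherel's theorem and dominated convergence yield, uniformly on $\Omega$,
\[
\ip{K_j(\lambda)h_x}{K_jh_x}\to\frac2\pi\int_\R\frac{d\xi}{(p_j^2+d_j^2\xi^2)(1+d_j^2\xi^2)}=\frac{2}{d_jp_j(p_j+1)} .
\]
Therefore, uniformly in $\lambda\in\Omega$ and in $\mu$,
\begin{equation}\label{eq:E0}
E_\eps(\lambda;\mu)\to E_0(\lambda;\mu):=\sigma-\sum_j\frac{2\alpha_j\tau_j}{d_jp_j(p_j+1)}
=-\kappa_1^0+\lambda\sum_j\frac{\alpha_j\tau_j^2}{d_jq_j},
\end{equation}
where
\[
q_j:=\frac{p_j(p_j+1)^2}{p_j+2}=p_j^2+1-\frac2{p_j+2}.
\]
(The function $-\lambda E_0/2$ is the leading order Evans function of \cite{CDHR15}.) Note that $E_0\to\sigma$ as $|\lambda|\to\infty$, so the zeros of $E_\eps$ have finite order.

\medskip\noindent
\emph{Step 3: The zeros.} By \eqref{eq:E0} and Cauchy's estimates, the map $\mu\mapsto(E_\eps,\partial_\lambda E_\eps)(0;\mu)$ converges in $C^1$, on the real ball $|\mu-\mu_0|\le1$, to the invertible affine map $(-\kappa_1^0,\frac34\kappa_2^0)$. For small $\eps$ it thus has exactly one zero $\mu_\eps$ in this ball, and $\mu_\eps\to\mu_0$.

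At $\mu_0$ we have $\alpha_1\tau_1^2/d_1=-\alpha_2\tau_2^2/d_2=\sigma\tau_1\tau_2/(\tau_2-\tau_1)$. Using $p_2^2-p_1^2=(\tau_2-\tau_1)\lambda$, we find
\[
E_0(\lambda;\mu_0)=\frac{\sigma\tau_1\tau_2\lambda}{\tau_2-\tau_1}\,\frac{q_2-q_1}{q_1q_2}
=\frac{\sigma\tau_1\tau_2\lambda^2}{q_1q_2}\Big(1+\frac{2}{(p_1+2)(p_2+2)(p_1+p_2)}\Big).
\]
On $\overline\Omega$ we have $\operatorname{Re}p_j\ge1/\sqrt2$, so the last fraction has modulus less than one. Thus the only zero of $E_0(\cdot;\mu_0)$ in $\overline\Omega$ is a double zero at the origin. As its limit at infinity is $\sigma$, it is bounded away from zero where $|\lambda|\ge\delta/2$. Now $E_\eps(\cdot;\mu_\eps)\to E_0(\cdot;\mu_0)$ uniformly on $\Omega$. By Rouch\'e's theorem $E_\eps(\cdot;\mu_\eps)$ has exactly two zeros in $\Omega$, counted with multiplicity. By the choice of $\mu_\eps$ both are at the origin, and Step~1 completes the proof. \qed

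\section{Front dynamics near the organizing center}\label{s:cm}

From now on $\mu$ is real. Neighborhoods of fronts are measured in the norm of the domain $(H^2)^3$. Their size, like that of neighborhoods of $\mu_\eps$, may depend on $\eps$.

\begin{theorem}\label{thm:cm}
Let $\eps$ be small and $\mu$ close to $\mu_\eps$. Near the translates of the stationary front, \eqref{eq:system} has an exponentially attracting three-dimensional center manifold. It has coordinates $(a,c,\cc)$, with $a$ the front position, in which the flow is
\begin{equation}\label{eq:reduced}
\frac{da}{dt}=\eps^2c,\qquad\frac{dc}{dt}=\eps^2\cc,\qquad\frac{d\cc}{dt}=\eps^2G(c,\cc,\mu).
\end{equation}
The function $G$ has any prescribed finite smoothness and is odd in $(c,\cc)$. Its derivatives $\partial_cG$ and $\partial_{\cc}G$ vanish at $(0,0,\mu_\eps)$. The small roots of $G(c,0,\mu)=0$ correspond to the nearby uniformly traveling fronts, which have speed $\eps^2c$.
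\end{theorem}

\subsection{Reduction in the comoving frame (Proof of Theorem~\ref{thm:cm})}

We use the center manifold theorem in the following form \cite[Chapter~2, Theorems~3.3, 3.13 and 3.22]{HI11}.

\begin{quote}
Let $\calA$ be a bounded perturbation of a nonpositive self-adjoint operator on a Hilbert space $\calH$, with domain $\calH^2$ and form domain $\calH^1$. Suppose that the spectrum of $\calA$ in $\Omega$ is the eigenvalue $0$, with finite algebraic multiplicity. Let $N$ be a smooth map from a neighborhood of $(0,\mu_*)$ in $\calH^2\times\R^2$ to $\calH^1$, with $N(0,\mu)=0$ and $\partial_zN(0,\mu_*)=0$. Then for each finite $k$ the equation $\partial_Tz=\calA z+N(z,\mu)$ has a $C^k$-family of locally invariant manifolds in $\calH^2$. They are graphs over the generalized kernel of $\calA$ and are tangent to it for $\mu=\mu_*$. They contain all solutions that stay small for $T\in\R$, and they attract exponentially all solutions that stay small for $T\ge0$. They can be chosen invariant under a linear isometric symmetry of the equation.
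\end{quote}

Since $\ip\varphi{h_x}\neq0$, the implicit function theorem lets us write a solution near the translates of $\Zsf$ as $Z(x-a(T),T)$ with $U-h\in X$. Then $z=Z-\Zsf$ lies in $\calH=X\times L^2\times L^2$, and
\begin{equation}\label{eq:frozen}
\partial_Tz=F(Z;\mu)+cZ_x,\qquad \frac{da}{dT}=c=c(z,\mu):=-\frac{\ip{F^u(Z;\mu)}{h_x}}{\ip{U_x}{h_x}},
\end{equation}
where $F^u$ is the first component of $F$. The linearization at $(0,\mu_\eps)$ is $\calA z=\calL z+\ell(z)\Phi$ with $\ell=\partial_zc(0,\mu_\eps)$. In other words, $\calA$ is $\calL$ followed by the projection onto $\calH$ along $\Phi$. It represents $\calL$ on the quotient by $\Phi$. By Proposition~\ref{prop:jordan} its spectrum in $\Omega$ is $\{0\}$, and its generalized kernel has a basis $\Psi,\widetilde\Psi\in\calH$ with
\[
\calL\Psi=\Phi,\qquad\calA\Psi=0,\qquad\calA\widetilde\Psi=\Psi .
\]
Moreover, $\calA$ is a bounded perturbation of $\operatorname{diag}(-\eps^{-2}A|_X,\tau_1^{-1}d_1^2\partial_x^2,\tau_2^{-1}d_2^2\partial_x^2)$. The remaining terms in \eqref{eq:frozen} lose at most one derivative. So the quoted theorem applies with $\mu_*=\mu_\eps$ and gives a two-dimensional manifold, to which we add the variable $a$.

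On this manifold let $\cc=dc/dT$. The differentials of $c$ and $\cc$ at $z=0$, $\mu=\mu_\eps$ are $\ell$ and $\ell\calA$. From $\calL\Psi=\Phi$ and $\calA\Psi=0$ we get $\ell(\Psi)=-1$. The matrix of $(\ell,\ell\calA)$ in the basis $\Psi,\widetilde\Psi$ is therefore triangular with diagonal entries $-1$. Hence $(c,\cc)$ are coordinates, and the flow has the form \eqref{eq:reduced}. Nilpotency of the linear part gives the statement on the derivatives of $G$. The symmetry $Z(x)\mapsto-Z(-x)$ fixes $\Zsf$, preserves $\calH$ and reverses the sign of $c$, so $G$ is odd. Finally, the nearby uniformly traveling fronts are the small equilibria of \eqref{eq:frozen}, and these lie on the manifold. \qed

\subsection{Coefficients and unfolding of the reduced system}

As $G$ is odd, it has an expansion
\[
G=g_1c+g_2\cc+g_3c^3+g_4c^2\cc+g_5c\cc^2+g_6\cc^3+O(|(c,\cc)|^5),\qquad g_j=g_j(\mu).
\]

\begin{definition}\label{def:sbt}
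The system \eqref{eq:reduced} has a \emph{symmetric Bogdanov-Takens (SBT) point} at $\mu_\eps$ if $g_1=g_2=0$ and $g_3g_4\ne0$ there. The parameters $\mu$ \emph{unfold} this point within the class of odd vector fields if $\mu\mapsto(g_1,g_2)$ is a local diffeomorphism at $\mu_\eps$.
\end{definition}

This is the notion used in \cite{CHIR19}, and the resulting planar bifurcation diagrams are given in \cite[Chapter~4]{Carr}. It does not depend on how the front position is defined. Indeed, $-g_1$ and $g_2$ are the determinant and trace of the linearization, and $g_3,g_4$ are the cubic normal form coefficients.

We expand in $(c,\cc,\nu)$, where $\nu=\mu-\mu_\eps$. We give $c$ \emph{weight} one, and we give $\cc$ and both components of $\nu$ weight two. Let $f^{[n]}$ denote the part of weight $n$ in the Taylor expansion of $f$. Estimates and limits of $f^{[n]}$ refer to its finitely many coefficients. By Theorem~\ref{thm:cm}, $G^{[n]}=0$ for $n\le2$, and
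\begin{equation}\label{eq:G34}
G^{[3]}=(\nabla g_1\cdot\nu)\,c+g_3c^3,\qquad G^{[4]}=(\nabla g_2\cdot\nu)\,\cc+g_4c^2\cc,
\end{equation}
with coefficients evaluated at $\mu_\eps$. On functions of $(c,\cc,\nu)$ the time derivative acts as
\[
\partial_T=\cc\,\partial_c+G\,\partial_{\cc},
\]
which raises the weight by at least one. Finally, put
\[
m_i=\sum\nolimits_j\frac{\alpha_j\tau_j^i}{d_j},\qquad\widetilde m_i=\sum\nolimits_j\frac{\alpha_j\tau_j^i}{d_j^3}.
\]
At $\mu_0$ these satisfy
\begin{equation}\label{eq:moments}
m_3=-\sigma\htau\htheta\ne0,\qquad
\frac{m_4}{m_3}=\htau+\htheta,\qquad
\frac{\widetilde m_3}{m_3}=\frac{D^2\htau-\htheta}{D^2(\htau-\htheta)},\qquad
\frac{\widetilde m_4}{m_3}=\frac{D^2\htau^2-\htheta^2}{D^2(\htau-\htheta)}.
\end{equation}

\begin{proposition}[Law of motion]\label{prop:law}
Let
\[
\Lambda=\kappa_1^0\,c-\frac34\kappa_2^0\,\cc+\frac58m_3\,G-\frac{35}{64}m_4\,\partial_TG-\frac18\widetilde m_3\,c^3+\frac{15}{32}\widetilde m_4\,c^2\cc,
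\]
where $\kappa_i^0,m_i,\widetilde m_i$ are evaluated at $\mu_\eps+\nu$. For $n\le4$ we have $G^{[n]}=O(1)$ and $\Lambda^{[n]}\to0$ as $\eps\to0$.
\end{proposition}

\begin{corollary}\label{cor:coeff}
As $\eps\to0$, the coefficients at $\mu_\eps$ satisfy
\begin{align*}
\nabla g_1&\to\frac{8\,\nabla\kappa_1^0}{5\sigma\htau\htheta},&
g_3&\to\frac15\,\frac{D^2\htau-\htheta}{D^2(\htau-\htheta)},\\
\nabla g_2&\to\frac{7(\htau+\htheta)\nabla\kappa_1^0-6\nabla\kappa_2^0}{5\sigma\htau\htheta},&
g_4&\to-\frac3{40}\,\frac{D^2\htau(3\htau-7\htheta)-\htheta(3\htheta-7\htau)}{D^2(\htau-\htheta)}.
\end{align*}
\end{corollary}

These limits agree with the values found in \cite{CHIR19}.

\begin{proof}[Proof of Proposition~\ref{prop:law}]
\emph{Step 1: Exact identities.} On the center manifold, $u=U-h\in X\cap H^2$ and $V_j-K_jh\in H^2$ are functions of $(c,\cc,\nu)$. Let
\[
\calB=c\,\partial_x-\partial_T .
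\]
This operator commutes with $K_j$ and raises the weight by at least one. Invariance of the manifold under \eqref{eq:frozen} means that
\begin{align}
Au&=\eps^2\calB U-3hu^2-u^3-\eps\sum\nolimits_j\alpha_j(V_j-U^3),\label{eq:invU}\\
V_j&=K_jU+\tau_jK_j\calB V_j .\label{eq:invV}
\end{align}
Iterating \eqref{eq:invV} gives, in all weights up to four,
\begin{equation}\label{eq:series}
V_j=K_jh+Y_j+\sum_{i=0}^4(\tau_jK_j\calB)^iK_ju,\qquad Y_j:=\sum_{i=1}^4(\tau_jK_j\calB)^iK_jh .
\end{equation}
Next, multiply the first equation of \eqref{eq:scaled}, written in the comoving frame, by $U_x$ and integrate over $[-L,L]$. The terms $U_{xx}U_x$, $UU_x$ and $U^3U_x$ contribute nothing as $L\to\infty$, because $U\to\pm1$ and $U_x\to0$. After integrating $V_ju_x$ by parts we are left with
\begin{equation}\label{eq:momentum}
\eps\ip{\calB U}{U_x}=\sum\nolimits_j\alpha_j\big(\ip{V_j}{h_x}-\ip{\partial_xV_j}u\big).
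\end{equation}

\medskip\noindent
\emph{Step 2: The main term.} Insert \eqref{eq:series} into \eqref{eq:momentum} and omit all terms that contain $u$. Since $\calB h=ch_x$ and $\ip{K_jh}{h_x}=0$, the right side minus the left side becomes
\[
\Lambda_\eps:=\sum\nolimits_j\alpha_j\ip{Y_j}{h_x}-\sigma c .
\]
Only the parts of $\calB^ih$ that are even in $x$ contribute. From $\calB^2h=c^2h_{xx}-\cc h_x$ and $\calB^3h=c^3h_{xxx}-3c\cc h_{xx}+Gh_x$ we find that, for $i=1,2,3,4$, these parts are
\[
c\,h_x,\qquad-\cc\,h_x,\qquad G\,h_x+c^3h_{xxx},\qquad-(\partial_TG)\,h_x-6c^2\cc\,h_{xxx}.
\]
By Plancherel's theorem and dominated convergence,
\begin{align*}
d_j\ip{K_j^{i+1}h_x}{h_x}&\to\frac2\pi\int_\R\frac{d\xi}{(1+\xi^2)^{i+1}}=1,\ \frac34,\ \frac58,\ \frac{35}{64}&&(i=1,2,3,4),\\
d_j^3\ip{K_j^{i+1}h_{xxx}}{h_x}&\to-\frac2\pi\int_\R\frac{\xi^2\,d\xi}{(1+\xi^2)^{i+1}}=-\frac18,\ -\frac5{64}&&(i=3,4).
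\end{align*}
So $\Lambda_\eps$ is the expression $\Lambda$ with its numerical constants changed by $o(1)$.

\medskip\noindent
\emph{Step 3: The omitted terms.} We prove by induction on $n\le4$ that
\begin{equation}\label{eq:induction}
\|u^{[n]}\|_\eps=O(\eps),\qquad\|(V_j-K_jh)^{[n]}\|_{H^1}=O(1),\qquad G^{[n]}=O(1),\qquad\Lambda^{[n]}\to0 .
\end{equation}
For $n=0$ this follows from Lemma~\ref{lem:front}. Suppose that it holds in all weights below $n$, and put $M=1+|G^{[n]}|$.

For any $f$, the term $(\calB f)^{[n]}$ involves $f$ only in weights below $n$, and it is affine in $G^{[3]},\dots,G^{[n]}$. So in a term of weight $n$, the coefficients of $G^{[n]}$ can enter only through the last application of $\calB$, and they cost at most one factor $M$. The operators $K_j$ and $K_j\partial_x$ are bounded from $L^2$ to $H^1$, and $K_jh_x$ is bounded in $H^1$. Hence the induction hypothesis and \eqref{eq:series} give $\|(\calB u)^{[n]}\|=O(M)$ and
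\begin{equation}\label{eq:Vn}
Y_j^{[n]}=O(M),\qquad V_j^{[n]}=Y_j^{[n]}+K_ju^{[n]}+O(\eps M)\qquad\text{in }H^1 .
\end{equation}

Now take the part of weight $n$ in \eqref{eq:invU}. By \eqref{eq:sobolev}, the parts of $u$ of lower weight are $O(\sqrt\eps)$ in $L^\infty$. Recalling that $\|h_x\|=O(\eps^{-1/2})$ and $\|K_jh-h^3\|=O(1)$, we obtain
\begin{align*}
\eps^2\|(\calB U)^{[n]}\|&\le C\eps^{3/2}M,\\
\|(3hu^2+u^3)^{[n]}\|&\le C\sqrt\eps\,\big(\eps+\|u^{[n]}\|\big),\\
\eps\|(\alpha_j(V_j-U^3))^{[n]}\|&\le C\eps\,\big(M+\|u^{[n]}\|\big).
\end{align*}
The coefficients of $u^{[n]}$ lie in $X\cap H^2$. So we may apply \eqref{eq:gap} and absorb the terms in $\|u^{[n]}\|$, which gives
\begin{equation}\label{eq:un}
\|u^{[n]}\|_\eps=O(\eps M).
\end{equation}

Finally, take the part of weight $n$ in \eqref{eq:momentum}. The left side is $\eps\ip{ch_x+\calB u}{h_x+u_x}$. In $L^2$, both $\calB u$ and $u_x$ are $O(1)$ in weights below $n$ and $O(M)$ in weight $n$. So in weight $n$ the left side differs from $\sigma c$ by $O(\sqrt\eps M)$. On the right side, in weights up to $n$, the term $\ip{\partial_xV_j}u$ is $O(\eps M)$, and $V_j-K_jh-Y_j$ is $O(\eps M)$ in $H^1\subset L^\infty$. As $\|h_x\|_{L^1}=2$, we conclude that $\Lambda_\eps^{[n]}=O(\sqrt\eps M)$. By Step~2,
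\begin{equation}\label{eq:oM}
\Lambda^{[n]}=o(M).
\end{equation}
On the other hand, up to weight four $\partial_TG$ consists of the single term $\cc\,\partial_cG^{[3]}$, which has weight four. Thus $\Lambda^{[n]}=\frac58m_3(\mu_\eps)G^{[n]}+O(1)$ by the induction hypothesis. Since $m_3(\mu_0)\ne0$, \eqref{eq:oM} gives $M\le C+o(M)$, so $M=O(1)$. Now \eqref{eq:Vn}, \eqref{eq:un} and \eqref{eq:oM} yield \eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coeff}]
Insert \eqref{eq:G34} and $(\partial_TG)^{[4]}=(\nabla g_1\cdot\nu)\cc+3g_3c^2\cc$ into $\Lambda$. The coefficients of $\nu c$, $c^3$, $\nu\cc$ and $c^2\cc$ show that, up to errors $o(1)$,
\begin{align*}
\tfrac58m_3\nabla g_1&=-\nabla\kappa_1^0,&
\tfrac58m_3\,g_3&=\tfrac18\widetilde m_3,\\
\tfrac58m_3\nabla g_2&=\tfrac34\nabla\kappa_2^0+\tfrac{35}{64}m_4\nabla g_1,&
\tfrac58m_3\,g_4&=\tfrac{105}{64}m_4\,g_3-\tfrac{15}{32}\widetilde m_4 .
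\end{align*}
Since $\mu_\eps\to\mu_0$, substituting \eqref{eq:moments} gives the stated limits.
\end{proof}

The main theorem of \cite{CHIR19} follows at once.

\begin{theorem}\label{thm:main}
Let $\htau,\htheta,D>0$ satisfy $\htau\ne\htheta$ and \eqref{eq:nondeg}, and let $\eps>0$ be sufficiently small. Then the reduced system \eqref{eq:reduced} for the fronts of \eqref{eq:system} has an SBT point at $\mu_\eps$, which tends to the solution of $\kappa_1^0=\kappa_2^0=0$ as $\eps\to0$. The parameters $\alpha,\beta$ unfold this point within the class of odd vector fields.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:jordan} gives $\mu_\eps\to\mu_0$, and Theorem~\ref{thm:cm} gives $g_1=g_2=0$ at $\mu_\eps$. By Corollary~\ref{cor:coeff}, the conditions \eqref{eq:nondeg} say exactly that $g_3$ and $g_4$ have nonzero limits. The same corollary and \eqref{eq:kappas} give
\[
\det\frac{\partial(g_1,g_2)}{\partial(\alpha,\beta)}\to-\frac{48}{(5\sigma\htau\htheta)^2}\,\det\frac{\partial(\kappa_1^0,\kappa_2^0)}{\partial(\alpha,\beta)}=\frac{54}{25}\,\frac{\htau-\htheta}{D\htau\htheta}\ne0 .
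\]
So the conditions of Definition~\ref{def:sbt} hold for small $\eps$.
\end{proof}

\section{Conclusions and outlook}

The singular perturbation was controlled throughout by the spectral gap \eqref{eq:gap} and by the convergence of $h_x$ to twice the Dirac mass. The center manifold was needed only for fixed $\eps$, because the limit $\eps\to0$ was taken in finitely many of its Taylor coefficients.

The induction in Proposition~\ref{prop:law} is not tied to weight four. It continues once more terms are kept in \eqref{eq:series}, since $G^{[n]}$ always enters the identity of weight $n$ with the factor $\frac58m_3$. For example, the even part of $\calB^5h$ is $(\partial_T^2G)h_x+(10c^2G+15c\cc^2)h_{xxx}+c^5\partial_x^5h$, and the coefficient of $c\cc^2$ gives
\[
80\,m_3g_5=140\,m_4g_4-378\,m_5g_3+105\,\widetilde m_5+o(1).
\]
As noted in \cite{CHIR19}, the coefficient $g_5$ is needed when $g_3$ vanishes, and the method used there does not determine it. The present approach may therefore help with the degenerate cases excluded by \eqref{eq:nondeg}. We have not studied their unfolding.

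\end{document}
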